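\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{{\rm(\roman{enumi})}}

\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\fra{\mathfrak a}
\newcommand\frt{\mathfrak t}
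\newcommand\eps{\varepsilon}
\newcommand\M{\mathbf M}
\newcommand\sess{\sigma_{\rm ess}}
\newcommand\ssec{\sigma_{\rm sec}}
\newcommand\lae{\lambda_{\rm e}}
\newcommand\las{\lambda_{\rm s}}
\newcommand\VM{{\rm(VM$^-$)}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Real{Re}

\begin{document}

\title[Validity of the triple variational principle]{The range of validity of the triple variational principle for self-adjoint operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the triple variations of a self-adjoint operator function in a gap of its essential spectrum. We assume only that the quadratic forms have a common domain and, for each vector, are continuous and decreasing at value $0$. This gives a necessary and sufficient condition for the variational principle of M.~Langer and M.~Strauss to hold. The condition is satisfied for all differentiable forms, semi-bounded or not. It is also satisfied in the original setting, where the discreteness hypothesis turns out to be redundant. An example shows that norm resolvent continuity alone is not sufficient.
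\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue problem that depends nonlinearly on the spectral parameter can usually be written as $T(\lambda)x=0$. Here we consider functions $T$ on a real interval $\Delta$ whose values are self-adjoint operators in a complex Hilbert space $(\cH,\langle\cdot,\cdot\rangle)$. A point $\lambda\in\Delta$ with $\ker T(\lambda)\ne\{0\}$ is an \emph{eigenvalue} of $T$, and the dimension of this kernel is its \emph{multiplicity}. We also write
\begin{align*}
 \sigma(T)&:=\{\lambda\in\Delta:0\in\sigma(T(\lambda))\},\qquad \rho(T):=\Delta\setminus\sigma(T),\\
 \sess(T)&:=\{\lambda\in\Delta:T(\lambda)\text{ is not Fredholm}\}.
\end{align*}

The variational theory of such problems goes back to Duffin \cite{D}; see \cite{Ma} for its development. The Rayleigh quotient is replaced by the zero $p(x)$ of the function $\lambda\mapsto\frt(\lambda)[x]$, where $\frt(\lambda)$ is the quadratic form of $T(\lambda)$. Two variations suffice to describe the eigenvalues to the right of a point $\gamma$ if the negative spectral subspace of $T(\gamma)$ is finite-dimensional \cite{BEL,EL04}. In a gap of the essential spectrum this is typically not the case, and one considers the numbers
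\begin{equation}\label{mu}
 \mu_n:=\sup_{\cM\in\M_\gamma^+}\;\sup_{\substack{\cL\subset\cM\\ \dim\cL\le n-1}}\;
 \inf_{\substack{x\in\cM\setminus\{0\}\\ x\perp\cL}}p(x),\qquad n\in\NN,
\end{equation}
where $\M_\gamma^+$ is the set of maximal $\frt(\gamma)$-non-negative subspaces. Triple variations were used by Phillips \cite{Ph} for operators in Krein spaces. For functions with bounded values Eschw\'e and H.~Langer \cite{EL02} obtained an inequality between them and the eigenvalues.

Let $\lae$ be the bottom of the essential spectrum to the right of $\gamma$, and let $\lambda_n$ be the $n$th eigenvalue in $[\gamma,\lae)$, with $\lambda_n=\lae$ if there are fewer than $n$. M.~Langer and Strauss \cite[Theorem~5.1]{LS} proved that $\mu_n=\lambda_n$ whenever $\lambda_n<\lae$. Besides the basic assumptions (A1)--(A3) below, which are used to define $p$, they require that
\begin{itemize}
\item[(a)] $T$ is continuous in the norm resolvent sense;
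\item[(b)] every $T(\lambda)$ is bounded from below;
\item[(c)] the eigenvalues do not accumulate in $[\gamma,\lae)$;
\item[(d)] $\gamma\in\rho(T)$.
\end{itemize}
To characterise $\lae$ they also need the Virozub--Matsaev condition \VM. We know of no more general triple variational principle for operator functions. Related work treats particular classes of functions \cite{ELT,JLT,LS2}, counts eigenvalues by finite indices of inertia of Schur complements \cite{V}, or concerns a single operator together with a given decomposition of the space \cite{DES,GS,MM,SST,Se}.

The purpose of this paper is to determine exactly when the principle holds. Our main result, Theorem~\ref{th:main}, uses none of (a)--(d). It states that
\begin{equation}\label{intro}
 \min\{\mu_n,\lae\}=\min\{\lambda_n,\las\},\qquad n\in\NN.
\end{equation}
Here $\las$ is the bottom, to the right of $\gamma$, of what we call the \emph{secant spectrum}. This set consists of the points in every neighbourhood of which there are $a,b$ such that some convex combination of $\frt(a)$ and $\frt(b)$ is not Fredholm on the form domain.

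It follows from \eqref{intro} that (c) and (d) can be deleted from the theorem of Langer and Strauss. All four hypotheses can be deleted if the functions $\frt(\cdot)[x]$ are differentiable, or if the forms are continuous in norm, outside a fixed countable set (Corollary~\ref{co:main}). On the other hand, (b) cannot simply be omitted, and the countable set cannot be replaced by any non-empty perfect set (Example~\ref{ex:counter}). We also show that, for analytic functions, \VM{} is not needed to characterise $\lae$ if $\gamma<\lae$ and $T(\lae)$ is indefinite.

The proof in \cite{LS} follows spectral projections of $T(\lambda)$ as $\lambda$ varies. These need not be continuous under our assumptions. Instead we use two integer-valued functions, which by weak compactness are continuous from the left and from the right respectively, and whose difference is $\dim\ker T(\lambda)$.

The paper is organised as follows. Section~\ref{sec:ineq} contains the setting and upper bounds for $\mu_n$. In Section~\ref{sec:decomp} we prove a decomposition of the form domain. The secant spectrum is studied in Section~\ref{sec:secant}. The variational principle and the counterexample are given in Section~\ref{sec:main}.

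Subspaces are not assumed to be closed, and $\dotplus$ stands for an algebraic direct sum. Dimensions and codimensions take values in $\NN_0\cup\{\infty\}$. The spectral subspace of a self-adjoint operator $A$ for an interval $I$ is denoted by $\cL_I(A)$.

\section{Variational inequalities}\label{sec:ineq}

In this section we fix the setting and estimate $\mu_n$ from above. The form of a self-adjoint operator $A$ is $\fra[x,y]=\langle\operatorname{sgn}(A)|A|^{1/2}x,|A|^{1/2}y\rangle$ with domain $\dom|A|^{1/2}$, and $\fra[x]:=\fra[x,x]$. A subspace is \emph{$\fra$-non-negative} if $\fra[x]\ge0$ for all its elements; non-positive subspaces are defined likewise. A form is \emph{indefinite} if it takes values of both signs.

\medskip\noindent
\textbf{Assumptions (A1)--(A3).} The following conditions from \cite{LS} are in force throughout the paper.
\begin{itemize}
\item[\textbf{(A1)}] For each $\lambda\in\Delta$ the operator $T(\lambda)$ is self-adjoint; its form is $\frt(\lambda)$.
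\item[\textbf{(A2)}] All forms $\frt(\lambda)$ have the same domain $\cD$.
\item[\textbf{(A3)}] For $x\in\cD\setminus\{0\}$ the function $\frt(\cdot)[x]$ is continuous. If it vanishes at $\lambda_0$, then it is positive to the left and negative to the right of $\lambda_0$.
\end{itemize}
We often use, without reference, the consequence
\begin{equation}\label{mono}
 a<b,\quad x\ne0,\quad \frt(b)[x]\ge0\quad\Longrightarrow\quad\frt(a)[x]>0.
\end{equation}
The function $\lambda\mapsto-T(-\lambda)$ also satisfies (A1)--(A3); the words `by symmetry' refer to this fact. The next condition is assumed only where we say so.
\begin{itemize}
\item[\textbf{(VM$^-$)}] All functions $\frt(\cdot)[x]$ are differentiable. For each compact interval $I\subset\Delta$ there are $\eps,\delta>0$ such that $\frt'(\lambda)[x]\le-\delta$ whenever $\lambda\in I$, $\|x\|=1$ and $|\frt(\lambda)[x]|\le\eps$.
\end{itemize}

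\begin{definition}
Let $\beta\le\infty$ be the right endpoint of $\Delta$ and fix any $\gamma\in\Delta$ with $\gamma<\beta$.
\begin{enumerate}
\item A \emph{generalised Rayleigh functional} is a map $p:\cD\setminus\{0\}\to[-\infty,\infty]$ such that $p(x)-\lambda$ and $\frt(\lambda)[x]$ have the same sign for all $\lambda\in\Delta$. We fix such a map.
\item For $\lambda\in\Delta$ let $\M_\lambda^+$ be the set of maximal $\frt(\lambda)$-non-negative subspaces of $\cD$. The numbers $\mu_n$ are given by \eqref{mu}, with orthogonality in $\cH$ and $\inf\varnothing=+\infty$.
\item Set $\lae:=\inf(\sess(T)\cap(\gamma,\beta))$, and $\lae:=\beta$ if this set is empty.
\item For an interval $I\subset\Delta$ let $\cE(I)$ be the span of the spaces $\ker T(\lambda)$, $\lambda\in I$, and set $N(I):=\sum_{\lambda\in I}\dim\ker T(\lambda)$.
\end{enumerate}
\end{definition}

Clearly $\mu_n\ge\gamma$. If $\mu_n<\infty$, then every $\cM\in\M_\gamma^+$ has dimension at least $n$, and one may require $\dim\cL=n-1$ in \eqref{mu}, as is done in \cite{LS}.

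For $\gamma\in\rho(T)$, items (i) and (ii) of the next theorem are essentially \cite[Theorem~2.3]{LS}.

\begin{theorem}\label{th:ineq}
Let $n\in\NN$.
\begin{enumerate}
\item If $b\in\Delta$, $b\ge\gamma$ and $N([\gamma,b])\ge n$, then $\mu_n\le b$.
\item If $\lae<\beta$ and \VM{} holds, then $\mu_n\le\lae$.
\item Let $\gamma<\lae<\beta$ and let $\frt(\lae)$ be indefinite. Suppose that $\sess(T)$ contains no interval $(\lae,\lae+\eps)$ with $\eps>0$, or that all functions $\frt(\cdot)[x]$ are real analytic on $(\gamma,\beta)$. Then $\mu_n\le\lae$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:ineq}
The hypotheses in (iii) cannot be omitted. Let $K\ge0$ be compact and injective in an infinite-dimensional space $\cH_0$, and let $\Delta=\RR$, $\gamma=-1$. For $T(\lambda)=\lambda^2+K$ we have $\sess(T)=\{0\}$ and $\mu_n=\infty$; here $\frt(0)$ is definite.

Next let $\psi\in C^\infty(\RR)$ be non-increasing, positive on $(-\infty,0)$ and zero on $[0,\infty)$, and let $T(\lambda)=(\psi(\lambda)+(1-\lambda)K)\oplus(-1)$ in $\cH_0\oplus\CC$. Then $\lae=0$ and $\frt(0)$ is indefinite. However, $p\le1$ with equality on $\cH_0\in\M_{-1}^+$, so that $\mu_n=1$ for all $n$.
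\end{remark}

We need some preparation. By the closed graph theorem the norms $\|(|T(\lambda)|+1)^{1/2}x\|$ on $\cD$ are pairwise equivalent. We fix one of them and denote it by $\|\cdot\|_\cD$, with inner product $(\cdot,\cdot)_\cD$. Topological notions in $\cD$ refer to this norm, and codimensions are taken in $\cD$ unless stated otherwise. Define bounded self-adjoint operators $G(\lambda)$ in $\cD$ by
\[
 (G(\lambda)x,y)_\cD=\frt(\lambda)[x,y],\qquad x,y\in\cD.
\]
By (A3) and polarisation, $G$ is weakly continuous, and hence locally bounded. Another choice of the norm multiplies $G$ from the left by a fixed invertible operator. For the norm that belongs to $\lambda$, the operator $G(\lambda)$ is the restriction of $T(\lambda)(|T(\lambda)|+1)^{-1}$ to $\cD$ and is unitarily equivalent to the latter operator. Therefore $\ker G(\lambda)=\ker T(\lambda)$, and $G(\lambda)$ is Fredholm if and only if $\lambda\notin\sess(T)$.

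For $\lambda\in\Delta\setminus\sess(T)$ set
\begin{gather*}
 \cD_-(\lambda):=\cL_{(-\infty,0)}(T(\lambda))\cap\cD,\qquad
 \cD_+(\lambda):=\cL_{(0,\infty)}(T(\lambda))\cap\cD,\\
 \cD_0(\lambda):=\ker T(\lambda).
\end{gather*}
These subspaces are closed and mutually $\frt(\lambda)$-orthogonal, $\dim\cD_0(\lambda)<\infty$, and, with some $\delta_\lambda>0$,
\begin{equation}\label{fund}
\begin{gathered}
 \cD=\cD_-(\lambda)\dotplus\cD_0(\lambda)\dotplus\cD_+(\lambda),\\
 \pm\frt(\lambda)[x]\ge\delta_\lambda\|x\|_\cD^2\quad\text{for }x\in\cD_\pm(\lambda).
\end{gathered}
\end{equation}
Any decomposition with these properties will be called \emph{fundamental} for $\frt(\lambda)$. Let $P_\lambda$ be the projection onto $\cD_0(\lambda)\dotplus\cD_+(\lambda)$ along $\cD_-(\lambda)$. The first lemma is the usual angular operator representation; cf.\ \cite{Bo}.

\begin{lemma}\label{le:angular}
Let $\lambda\in\Delta\setminus\sess(T)$.
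\begin{enumerate}
\item There is a $C>0$ such that $\|x\|_\cD\le C\|P_\lambda x\|_\cD$ whenever $\frt(\lambda)[x]\ge0$.
\item Every $\cM\in\M_\lambda^+$ has the form $\{x+Kx:x\in\ran P_\lambda\}$ with a bounded operator $K:\ran P_\lambda\to\cD_-(\lambda)$. In particular, $\cD=\cD_-(\lambda)\dotplus\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\frt(\lambda)[x]\ge0$, then $\delta_\lambda\|x-P_\lambda x\|_\cD^2\le\frt(\lambda)[P_\lambda x]$, which gives (i). By maximality, $\cM$ is closed and contains $\cD_0(\lambda)$. By (i) it is the graph of a bounded operator on $P_\lambda\cM=\cD_0(\lambda)\dotplus\cX$, where $\cX\subset\cD_+(\lambda)$ is closed. If $\cX\ne\cD_+(\lambda)$, then some non-zero $y\in\cD_+(\lambda)$ is $\frt(\lambda)$-orthogonal to $\cX$, and hence to $\cM$. Then $\cM+\spn\{y\}$ is a larger non-negative subspace, which is impossible.
\end{proof}

We quote three facts from \cite[Lemmas~2.10, 2.11 and 2.7]{LS}.

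\begin{lemma}\label{le:LS}
Let $a,b\in\Delta$ with $a\le b$, and let $y\in\cD$.
\begin{enumerate}
\item Let $u\in\cE([a,b])$. If $\frt(b)[y]\ge0$, then $\frt(a)[y+u]\ge0$. If $\frt(a)[y]\le0$, then $\frt(b)[y+u]\le0$.
\item $\dim\cE([a,b])=N([a,b])$.
\item If \VM{} holds with constants $\eps,\delta$ on $[a,b]$ and $\frt(b)[y]\ge-\eps\|y\|^2$, then
$\frt(a)[y]\ge\min\{\eps\|y\|^2,\ \frt(b)[y]+\delta(b-a)\|y\|^2\}$.
\end{enumerate}
\end{lemma}

The next lemma extends \cite[Lemma~2.5]{LS}, for finite codimensions, from Krein spaces to arbitrary forms. It allows $\gamma$ to lie in the spectrum.

\begin{lemma}\label{le:alg}
Let $\fra$ be a Hermitian form on a vector space, $\cM$ a maximal $\fra$-non-negative subspace and $\cM'$ an $\fra$-non-negative subspace. For every subspace $\cM_0\subset\cM\cap\cM'$ we have $\dim(\cM'/\cM_0)\le\dim(\cM/\cM_0)$.
\end{lemma}

\begin{proof}
We may assume that both dimensions are finite. Write $\cM+\cM'=\cM\dotplus\cW$ and $k:=\dim\cW$. By maximality, for each $w\in\cW\setminus\{0\}$ there is an $x_w\in\cM$ with $\fra[w+x_w]<0$. The same $x_w$ works for all vectors in a neighbourhood of $w$ in $\cW$. Hence finitely many $x_w$ suffice for the unit sphere of $\cW$; let $\cF$ be their span.

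Then $\cF$ is maximal non-negative in $\cF\dotplus\cW$. In a finite-dimensional space the codimension of a maximal non-negative subspace is the number of negative squares of the form. So $\cM+\cM'$ contains a negative definite subspace of dimension $k$. This subspace meets $\cM'$ trivially, and therefore
\[
 \dim(\cM'/\cM_0)+k\le\dim\bigl((\cM+\cM')/\cM_0\bigr)=\dim(\cM/\cM_0)+k.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:M0}
Let $b\in\Delta$ with $\gamma\le b<\mu_n$. Then $\frt(b)$ is positive definite on a subspace $\cM_0$ with the following property: $\dim(\cM'/\cM_0)\le n-1$ for every $\frt(\gamma)$-non-negative subspace $\cM'\supset\cM_0$.
\end{lemma}

\begin{proof}
Choose $\cM$ and $\cL$ in \eqref{mu} for which the infimum exceeds $b$. Set $\cM_0:=\cM\cap\cL^\perp$ and apply Lemma~\ref{le:alg}.
\end{proof}

The last lemma is a version of a classical fact, known as the S-lemma and familiar from the theory of plus-operators; cf.\ \cite{Bo}.

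\begin{lemma}\label{le:S}
If $a<b$ and $\frt(a)$, $\frt(b)$ are indefinite, then $G(a)\ge\theta G(b)$ for some $\theta>0$.
\end{lemma}

\begin{proof}
By the Toeplitz--Hausdorff theorem, the pairs $(\frt(a)[x],\frt(b)[x])$, $x\in\cD$, form a convex cone in $\RR^2$. By \eqref{mono} it does not meet $(-\infty,0)\times(0,\infty)$. Separation yields $\theta_1,\theta_2\ge0$, not both zero, with $\theta_1\frt(a)\ge\theta_2\frt(b)$. Since the forms are indefinite, both numbers are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
For (i) and (ii) we follow \cite{LS}, now with Lemma~\ref{le:alg} at our disposal.

(i) Suppose that $\mu_n>b$ and take $\cM_0$ from Lemma~\ref{le:M0}. By Lemma~\ref{le:LS}\,(i), the space $\cE([\gamma,b])$ is $\frt(b)$-non-positive, so it meets $\cM_0$ trivially, and $\cM_0\dotplus\cE([\gamma,b])$ is $\frt(\gamma)$-non-negative. Thus $N([\gamma,b])\le n-1$, a contradiction.

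(ii) Suppose that $\mu_n>\lae$. Choose $c\in\sess(T)$ and $b\in\Delta$ with $\gamma<c<b<\mu_n$, and take $\cM_0$ from Lemma~\ref{le:M0}. By Lemma~\ref{le:LS}\,(iii) there is an $\eta>0$ such that
\[
 \frt(c)[u]\ge5\eta\|u\|^2\quad(u\in\cM_0),\qquad
 \frt(c)[w]\ge-3\eta\|w\|^2\ \Longrightarrow\ \frt(\gamma)[w]\ge0.
\]
The space $\cV:=\cL_{(-\eta,\eta)}(T(c))$ is infinite-dimensional and meets $\cM_0$ trivially. For $w=u+v$ with $u\in\cM_0$, $v\in\cV$, the inequality $\|v\|\le\|u\|+\|w\|$ gives
\[
 \frt(c)[w]\ge5\eta\|u\|^2-\eta\bigl(2\|u\|\,\|v\|+\|v\|^2\bigr)\ge-3\eta\|w\|^2.
\]
So $\cM_0\dotplus\cV$ is $\frt(\gamma)$-non-negative, which contradicts Lemma~\ref{le:M0}.

(iii) Suppose that $\mu_n>\lae$. Choose $a,b$ with $\gamma<a<\lae<b<\min\{\mu_n,\beta\}$ such that $\frt(\lambda)$ is indefinite for all $\lambda\in[a,b]$. Let $\cM_1$ be the closure of the space $\cM_0$ from Lemma~\ref{le:M0}. It is $\frt(\lambda)$-non-negative for all $\lambda\le b$, and it has finite codimension in any element of $\M_a^+$ that contains it. By Lemma~\ref{le:angular}\,(ii),
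\[
 \cD=\cD_-(a)\dotplus\cM_1\dotplus\cF,\qquad\dim\cF<\infty.
\]
The three summands are closed, so the corresponding projections are bounded.

Let $c\in\sess(T)\cap[\lae,b)$. Choose unit vectors $v_k$ in $\cD$ with $v_k\rightharpoonup0$ and $G(c)v_k\to0$, and decompose them as $v_k=y_k+x_k+f_k$. Then $f_k\to0$, and hence
\[
 \frt(c)[x_k]-\frt(c)[y_k]=\Real\frt(c)[x_k+y_k,x_k-y_k]\to0.
\]
Here $\frt(c)[x_k]\ge0$, and $-\frt(c)[y_k]\ge\theta^{-1}\delta_a\|y_k\|_\cD^2$ by Lemma~\ref{le:S}. Thus $y_k\to0$, and
\[
 \|x_k\|_\cD\to1,\qquad x_k\rightharpoonup0,\qquad G(c)x_k\to0.
\]
For $\lambda\in(c,b]$ choose $\theta'>0$ with $R:=G(c)-\theta'G(\lambda)\ge0$. Then $(Rx_k,x_k)_\cD\le\frt(c)[x_k]\to0$, so $Rx_k\to0$. Consequently,
\begin{equation}\label{common}
 G(\lambda)x_k\to0\qquad\text{for all }\lambda\in[c,b].
\end{equation}
As $c-\lae$ can be taken arbitrarily small, $(\lae,b]\subset\sess(T)$. This settles the first case.

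In the second case $G$ is analytic in norm. Indeed, fix $\lambda_0\in(\gamma,\beta)$. The forms $\frt^{(j)}(\lambda_0)$ are bounded by the uniform boundedness principle. The closed sets
\[
 \{x\in\cD:|\frt^{(j)}(\lambda_0)[x]|\le j!\,r^{j+1}\text{ for all }j\},\qquad r\in\NN,
\]
cover $\cD$, so one of them contains a ball. By the parallelogram law the norms of $\frt^{(j)}(\lambda_0)$ are $O(j!\,r^j)$. Hence the Taylor series converges in norm near $\lambda_0$, and its sum is $G$ by the identity theorem.

The functions $z\mapsto(G(z)x_k,G(a)x_k)_\cD$ are therefore holomorphic and uniformly bounded on a connected complex neighbourhood of $[a,b]$. By \eqref{common} and Vitali's theorem they tend to $0$ at $z=a$. So $G(a)x_k\to0$, which contradicts $a\notin\sess(T)$.
\end{proof}

\section{A spectral decomposition of the form domain}\label{sec:decomp}

In this section we count the eigenvalues in an interval by means of the operators at its endpoints. For $a,b\in\Delta\setminus\sess(T)$ with $a\le b$ set
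\[
 \nu(a,b):=\codim\bigl(\cD_-(a)\dotplus\cD_+(b)\bigr).
\]
The following theorem is a counterpart of \cite[Theorem~4.1]{LS}. It requires neither norm resolvent continuity nor semi-boundedness, and the finiteness of the number of eigenvalues is part of the conclusion.

\begin{theorem}\label{th:decomp}
Let $[a,b]\subset\Delta\setminus\sess(T)$ and $\nu(a,b)<\infty$. Then $N([a,b])=\nu(a,b)$ and
\begin{equation}\label{decomp}
 \cD=\cD_-(a)\dotplus\cE([a,b])\dotplus\cD_+(b).
\end{equation}
\end{theorem}

We first record an additivity property of $\nu$, which is needed in the later sections.

\begin{lemma}\label{le:add}
Let $a,b,c\in\Delta\setminus\sess(T)$ with $a\le c\le b$. Then
\begin{align}
 \nu(a,c)&=\codim\bigl(\cD_-(a)\dotplus\cM\bigr)+\dim\cD_0(c)\qquad\text{for all }\cM\in\M_c^+,\label{index}\\
 \nu(a,c)+\nu(c,b)&=\nu(a,b)+\dim\cD_0(c).\label{add}
\end{align}
The same is true if $\nu$ is defined with arbitrary fundamental decompositions.
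\end{lemma}

\begin{proof}
Represent $\cM$ by $K$ as in Lemma~\ref{le:angular}\,(ii). For $s\in[0,1]$ the space $\cM_s:=\{x+sKx:x\in\ran P_c\}$ is $\frt(c)$-non-negative, and hence $\frt(a)$-non-negative. By Lemma~\ref{le:angular}\,(i) the operators
\[
 P_a(I+sK):\ran P_c\to\ran P_a
\]
are injective and have closed range. They depend continuously on $s$ in norm. By the stability of the index of semi-Fredholm operators \cite[Theorem~IV.5.17]{K}, the codimension of the range in $\ran P_a$ is independent of $s$. This number equals $\codim(\cD_-(a)\dotplus\cM_s)$, and a comparison of $s=0$ and $s=1$ gives \eqref{index}.

Now choose $\cM\in\M_c^+$ with $\cM\supset\cD_+(b)$. Since $\cD=\cD_-(c)\dotplus\cM$, we have $\dim(\cM/\cD_+(b))=\nu(c,b)$. Hence $\nu(a,b)=\codim(\cD_-(a)\dotplus\cM)+\nu(c,b)$, and \eqref{add} follows. Only the properties of fundamental decompositions were used here and in Lemma~\ref{le:angular}.
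\end{proof}

For the rest of this section fix $b\in\Delta\setminus\sess(T)$. For every $\lambda\in\Delta$ with $\lambda\le b$, including points of the essential spectrum, define
\begin{align*}
 \pi(\lambda)&:=\sup\bigl\{\dim(\cM/\cD_+(b)):\cM\supset\cD_+(b)\text{ is $\frt(\lambda)$-non-negative}\bigr\},\\
 \kappa(\lambda)&:=\min\bigl\{\codim(\cN\dotplus\cD_+(b)):\cN\text{ is $\frt(\lambda)$-non-positive}\bigr\}.
\end{align*}
The last sum is direct because $\frt(\lambda)$ is positive definite on $\cD_+(b)$. Both functions are non-increasing by \eqref{mono}.

\begin{lemma}\label{le:pikappa}
We have $\pi(\lambda)\le\kappa(\lambda)+\dim\ker T(\lambda)$. If $\lambda\notin\sess(T)$, then both sides are equal to $\nu(\lambda,b)$.
\end{lemma}

\begin{proof}
For the inequality we may assume that $\kappa(\lambda)<\infty$. Let $\cN$ attain the minimum, let $\cM$ be as in the definition of $\pi(\lambda)$, and set $r:=\codim(\cM+\cN)$. The natural map $\cM/\cD_+(b)\to\cD/(\cN\dotplus\cD_+(b))$ has rank $\kappa(\lambda)-r$, and its kernel is isomorphic to $\cM\cap\cN$. Thus
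\[
 \dim(\cM/\cD_+(b))=\kappa(\lambda)-r+\dim(\cM\cap\cN).
\]
If $x\in\cM\cap\cN$, then $\frt(\lambda)[x]=0$. By the Cauchy--Schwarz inequality on $\cM$ and on $\cN$, the vector $x$ is $\frt(\lambda)$-orthogonal to $\cM+\cN$. So $G(\lambda)$ maps $\cM\cap\cN$ into the orthogonal complement of $\cM+\cN$ in $\cD$. Hence $\dim(\cM\cap\cN)\le r+\dim\ker T(\lambda)$, which proves the inequality.

If $\lambda\notin\sess(T)$, then $\pi(\lambda)=\nu(\lambda,b)$ by Lemma~\ref{le:angular}\,(ii). The choice $\cN=\cD_-(\lambda)\dotplus\cD_0(\lambda)$ shows that $\kappa(\lambda)+\dim\ker T(\lambda)\le\nu(\lambda,b)$.
\end{proof}

The next two lemmas are the main step. They use weak compactness of bounded sets of angular operators, a device known from the theory of invariant subspaces in Krein spaces \cite{Bo}. We combine it with the following observation. Let $\fra$ be a bounded Hermitian form on $\cD$ that is non-negative on a closed subspace $\cV$. If $(x_j)$ and $(y_j)$ are bounded nets with $x_j\to x$ in norm, $y_j\in\cV$ and $y_j\rightharpoonup y$, then
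\begin{equation}\label{lsc}
 \fra[x+y]\le\liminf\fra[x_j+y_j].
\end{equation}
Indeed, $\fra[x_j]\to\fra[x]$, $\fra[x_j,y_j]\to\fra[x,y]$ and $\fra[y_j]\ge2\Real\fra[y_j,y]-\fra[y]\to\fra[y]$.

\begin{lemma}\label{le:right}
The function $\kappa$ is continuous from the right at every $c\in\Delta$ with $c<b$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\le k<\infty$ on $(c,b]$; we must show that $\kappa(c)\le k$. Let $c_j\in(c,b)$ decrease to $c$. Choose $\frt(c_j)$-non-positive subspaces $\cN_j$ with $\codim(\cN_j\dotplus\cD_+(b))\le k$. We may take them to be closed. They are $\frt(b)$-non-positive, so Lemma~\ref{le:angular}\,(i) and symmetry give
\[
 \cN_j=\{x+K_jx:x\in\cX_j\}.
\]
Here $\cX_j$ is closed and has codimension at most $k$ in $\cX:=\cD_-(b)\dotplus\cD_0(b)$, and the operators $K_j:\cX_j\to\cD_+(b)$ are uniformly bounded. The orthogonal projection of $\cX$ onto $\cX_j$ has the form
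\[
 R_jx=x-\sum_{i=1}^k(x,e_{ij})_\cD\,e_{ij},\qquad e_{ij}\in\cX,\quad\|e_{ij}\|_\cD\le1.
\]
Pass to a subnet along which $e_{ij}\rightharpoonup e_i$ for each $i$ and $K_jR_j$ converges in the weak operator topology to some $K:\cX\to\cD_+(b)$. Let $\cX_\infty$ be the orthogonal complement of $e_1,\dots,e_k$ in $\cX$.

Let $x\in\cX_\infty$ and $\lambda\in(c,b]$. Then $R_jx\to x$ in norm, and eventually $c_j\le\lambda$, so that $\frt(\lambda)[R_jx+K_jR_jx]\le0$. Since $\frt(\lambda)$ is non-negative on $\cD_+(b)$, \eqref{lsc} yields $\frt(\lambda)[x+Kx]\le0$. Letting $\lambda\searrow c$, we see that $\cN:=\{x+Kx:x\in\cX_\infty\}$ is $\frt(c)$-non-positive. Finally, $\cN\dotplus\cD_+(b)=\cX_\infty\dotplus\cD_+(b)$ has codimension at most $k$.
\end{proof}

\begin{lemma}\label{le:left}
Let $a\in\Delta\setminus\sess(T)$, $a<b$ and $\nu(a,b)<\infty$. Then $\pi$ is continuous from the left at every $c\in(a,b]$.
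\end{lemma}

\begin{proof}
Suppose that $\pi\ge k$ on $[a,c)$ for some $k\in\NN$; we must show that $\pi(c)\ge k$. Write $\cD=\cF\dotplus\cD_-(a)\dotplus\cD_+(b)$ with $\dim\cF<\infty$, and let $c_j\in(a,c)$ increase to $c$. There are $k$-dimensional subspaces $\cW_j\subset\cF\dotplus\cD_-(a)$ such that $\cW_j\dotplus\cD_+(b)$ is $\frt(c_j)$-non-negative.

If $w=f+y\in\cW_j$ with $f\in\cF$, $y\in\cD_-(a)$, then $\frt(a)[w]\ge0$, and Lemma~\ref{le:angular}\,(i) gives $\|w\|_\cD\le C\|P_af\|_\cD$. Hence $\cW_j$ has a basis $f_{ij}+y_{ij}$, $i=1,\dots,k$, where the $f_{ij}\in\cF$ are orthonormal and the $y_{ij}\in\cD_-(a)$ are bounded uniformly in $j$. Along a subsequence, $f_{ij}\to f_i$ in norm and $y_{ij}\rightharpoonup y_i\in\cD_-(a)$. The $f_i$ are again orthonormal.

Let $z\in\cD_+(b)$, $\alpha_1,\dots,\alpha_k\in\CC$ and $\lambda\in[a,c)$. The form $-\frt(\lambda)$ is non-negative on $\cD_-(a)$, and $c_j\ge\lambda$ for large $j$. By \eqref{lsc},
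\[
 \frt(\lambda)\Bigl[z+\sum_i\alpha_i(f_i+y_i)\Bigr]\ge\limsup_{j}\frt(\lambda)\Bigl[z+\sum_i\alpha_i(f_{ij}+y_{ij})\Bigr]\ge0.
\]
Letting $\lambda\nearrow c$, we obtain a $\frt(c)$-non-negative extension of $\cD_+(b)$ by $k$ dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decomp}]
Let $x_-+u+x_+=0$ with terms from the three spaces in \eqref{decomp}. Lemma~\ref{le:LS}\,(i) gives $\frt(b)[x_+]=\frt(b)[x_-+u]\le0$, so $x_+=0$. It then gives $\frt(a)[x_-]=\frt(a)[u]\ge0$, so $x_-=0$. Thus the sum is direct, and $N([a,b])\le\nu(a,b)<\infty$.

By Lemma~\ref{le:pikappa}, the functions $\pi$ and $\kappa$ are finite on $[a,b]$ and differ only at the finitely many eigenvalues. Lemma~\ref{le:right} therefore shows that
\[
 \pi(\lambda+)=\kappa(\lambda+)=\kappa(\lambda)=\pi(\lambda)-\dim\ker T(\lambda),\qquad\lambda\in[a,b).
\]
The function $\pi$ is integer-valued and non-increasing, and it is continuous from the left by Lemma~\ref{le:left}. Moreover, $\pi(b)=\dim\ker T(b)$. Adding up the jumps, we obtain $\nu(a,b)=\pi(a)=N([a,b])$. Together with Lemma~\ref{le:LS}\,(ii) this proves \eqref{decomp}.
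\end{proof}

\section{The secant spectrum}\label{sec:secant}

In this section we determine when $\nu(a,b)$ is finite. The answer involves only the straight line between $G(a)$ and $G(b)$.

\begin{definition}
The \emph{secant spectrum} $\ssec(T)$ is the complement in $\Delta$ of the set of points that have a neighbourhood $U$ in $\Delta$ such that
\[
 (1-s)G(a)+sG(b)\quad\text{is Fredholm for all }a,b\in U,\ s\in[0,1].
\]
\end{definition}

This set is closed in $\Delta$, contains $\sess(T)$ and does not depend on the choice of the norm on $\cD$. The following two results describe its structure and show that it coincides with $\sess(T)$ for large classes of functions.

\begin{theorem}\label{th:secant}
\leavevmode
\begin{enumerate}
\item If $[a,b]\subset\Delta\setminus\ssec(T)$, then $N([a,b])=\nu(a,b)<\infty$ and \eqref{decomp} holds. In particular, the eigenvalues have no accumulation point in $\Delta\setminus\ssec(T)$.
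\item If $[a,b]\subset\Delta\setminus\sess(T)$ and $\nu(a,b)<\infty$, then $(a,b)\cap\ssec(T)=\varnothing$.
\item An isolated point of $\ssec(T)$ in the interior of $\Delta$ belongs to $\sess(T)$ or is an accumulation point of eigenvalues.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{pr:crit}
Let $\lambda_0\in\Delta\setminus\sess(T)$. Each of the following conditions implies that $\lambda_0\notin\ssec(T)$.
\begin{enumerate}
\item $G$ is continuous at $\lambda_0$ in the operator norm, or merely in the norm modulo compact operators.
\item For every $x\in\cD$ the function $\frt(\cdot)[x]$ is differentiable at $\lambda_0$.
\item $T$ is continuous at $\lambda_0$ in the norm resolvent sense, and $T(c)$ is bounded from below for some $c>\lambda_0$ or bounded from above for some $c<\lambda_0$.
\end{enumerate}
\end{proposition}

The proofs require two lemmas.

\begin{lemma}\label{le:secant}
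Let $a,b\in\Delta\setminus\sess(T)$ with $a<b$. Then $\nu(a,b)<\infty$ if and only if $G_s:=(1-s)G(a)+sG(b)$ is Fredholm for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\frt_s:=(1-s)\frt(a)+s\frt(b)$. Assume that $\nu(a,b)<\infty$ and let $0<s<1$. For $x=x_-+x_+$ with $x_-\in\cD_-(a)$, $x_+\in\cD_+(b)$ we have
\begin{align*}
 \Real(G_sx,x_+-x_-)_\cD&=\frt_s[x_+]-\frt_s[x_-]\\
 &\ge s\,\frt(b)[x_+]-(1-s)\frt(a)[x_-]\ge\delta\bigl(\|x_+\|_\cD+\|x_-\|_\cD\bigr)^2
\end{align*}
with some $\delta>0$ independent of $x$. So $\|G_sx\|_\cD\ge\delta\|x\|_\cD$ on a subspace of finite codimension. Being self-adjoint, $G_s$ is Fredholm.

Conversely, let all $G_s$ be Fredholm. If $\frt_s[x]=0$ for some $s$ and some $x\ne0$, then $\frt(a)[x]>\frt(b)[x]$ by \eqref{mono}. Hence $s\mapsto G_s$ satisfies (A1)--(A3) in the Hilbert space $\cD$. Choose fundamental decompositions $\cD_-^s\dotplus\cD_0^s\dotplus\cD_+^s$ for $\frt_s$, taking those in \eqref{fund} for $s=0,1$. Let $\tilde\nu$ be the corresponding codimension, so that $\tilde\nu(0,1)=\nu(a,b)$.

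Fix $r\in[0,1]$. If $s<r$ is close to $r$, then $\frt_s$ is negative definite on $\cD_-^r$ by norm continuity. A maximal $\frt_s$-non-negative subspace $\cM\supset\cD_+^r$ then meets $\cD_-^r$ trivially. By Lemma~\ref{le:angular}\,(ii),
\[
 \tilde\nu(s,r)=\dim(\cM/\cD_+^r)\le\dim\cD_0^r<\infty.
\]
By symmetry, $\tilde\nu(r,s)<\infty$ for $s>r$ close to $r$. Compactness of $[0,1]$ and \eqref{add} now give $\tilde\nu(0,1)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:secant}\,{\rm(i)} and {\rm(ii)}]
By \eqref{add}, $\nu$ is finite for an interval in $\Delta\setminus\sess(T)$ if and only if it is finite for all parts of a given finite partition of that interval. In (i), Lemma~\ref{le:secant} applies to the parts of a sufficiently fine partition, and the assertion follows from Theorem~\ref{th:decomp}. In (ii), $\nu$ is finite for every subinterval of $[a,b]$, and we use Lemma~\ref{le:secant} in the other direction.
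\end{proof}

In the second lemma the left endpoint may belong to the essential spectrum.

\begin{lemma}\label{le:max}
Let $c,b\in\Delta$ with $c<b$, $(c,b]\cap\ssec(T)=\varnothing$ and $N([c,b])<\infty$. Then $\cE([c,b])\dotplus\cD_+(b)\in\M_c^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:LS}, the sum is direct and $\frt(c)$-non-negative, and it extends $\cD_+(b)$ by $N([c,b])$ dimensions. Theorem~\ref{th:secant}\,(i) and Lemma~\ref{le:pikappa} give $\kappa(\lambda)=N((\lambda,b])$ for $\lambda\in(c,b)$. Hence $\kappa(c)=N((c,b])$ by Lemma~\ref{le:right}. Now Lemma~\ref{le:pikappa} yields $\pi(c)\le N([c,b])$, so no further extension is possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:secant}\,{\rm(iii)}]
Let $c$ be such a point and suppose that neither alternative holds. Choose $a<c<b$ in $\Delta$ with $[a,b]\cap\ssec(T)=\{c\}$ and $N([a,b])<\infty$. Lemmas~\ref{le:max} and~\ref{le:angular}\,(ii) show that $\nu(c,b)<\infty$. By symmetry, $\nu(a,c)<\infty$. Thus $\nu(a,b)<\infty$ by \eqref{add}, and (ii) gives $c\notin\ssec(T)$, a contradiction.
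\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:crit}]
(i) In the Calkin algebra a small ball around the image of $G(\lambda_0)$ is convex and consists of invertible elements.

(ii) By polarisation and the uniform boundedness principle, the difference quotients of $G$ at $\lambda_0$ are bounded in norm near $\lambda_0$. So (i) applies.

(iii) By symmetry we may assume that $c>\lambda_0$ and that $T(c)$ is bounded from below. Then there is a $C$ such that $\|x\|_\cD^2\le C\|x\|^2$ whenever $\frt(c)[x]<0$. If $\lambda\le c$ and $\frt(\lambda)[x]<0$, then $\frt(c)[x]<0$, and hence
\[
 \frt(\lambda)[x]\ge-C\|G(\lambda)\|\,\|x\|^2.
\]
Since $G$ is locally bounded, there is an $m>0$ with $T(\lambda)\ge-m$ for all $\lambda$ near $\lambda_0$.

Choose $\delta>0$ such that $\sigma(T(\lambda_0))\cap[-\delta,\delta]\subset\{0\}$. Let $Q(\lambda)$ and $Q_0(\lambda)$ be the spectral projections of $T(\lambda)$ in $\cH$ for $(-m-1,\delta)$ and $(-\delta,\delta)$. The endpoints of these intervals lie in $\rho(T(\lambda_0))$, so both projections are norm continuous at $\lambda_0$; see \cite[Theorem~VIII.23]{RS}. In particular, for $\lambda$ near $\lambda_0$ the rank of $Q_0(\lambda)$ is finite, and $\lambda\notin\sess(T)$.

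For $a<b$ near $\lambda_0$ we have $\|Q(a)-Q(b)\|<1$. Thus $I-Q(b)+Q(a)$ is invertible, and $\cH=\ran Q(a)+\ker Q(b)$. Since $\ran Q(a)\subset\cD$, it follows that
\[
 \cD=\ran Q(a)+(\ker Q(b)\cap\cD)\subset\cD_-(a)+\ran Q_0(a)+\cD_+(b).
\]
So $\nu(a,b)<\infty$, and Lemma~\ref{le:secant} completes the proof.
\end{proof}

\section{Variational principles for general operator functions}\label{sec:main}

In this section we evaluate the triple variations. Set
\begin{align*}
 \las&:=\inf\bigl(\ssec(T)\cap(\gamma,\beta)\bigr),\\
 \lambda_n&:=\inf\bigl\{\lambda\in[\gamma,\lae):N([\gamma,\lambda])\ge n\bigr\},\qquad n\in\NN,
\end{align*}
with $\las:=\beta$ and $\lambda_n:=\lae$ if the respective set is empty. Note that $\las\le\lae$, and put $\lambda_\infty:=\sup_n\lambda_n$. If the eigenvalues have no accumulation point in $[\gamma,\lae)$, then $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues in this interval, counted from the left with multiplicities and followed by $\lae$ if there are only finitely many.

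\begin{theorem}\label{th:main}
Let $T$ satisfy {\rm(A1)--(A3)} on $\Delta$ and let $\gamma\in\Delta$, $\gamma<\beta$, be arbitrary. Then
\begin{equation}\label{main}
 \min\{\mu_n,\lae\}=\min\{\lambda_n,\las\},\qquad n\in\NN.
\end{equation}
Moreover, the following statements are equivalent:
\begin{enumerate}
\item $\min\{\mu_n,\lae\}=\lambda_n$ for all $n\in\NN$;
\item $\ssec(T)\cap(\gamma,\lambda_\infty)$ is empty;
\item $\ssec(T)\cap(\gamma,\lambda_\infty)$ is at most countable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:main}
Assume that every $\lambda_0\in(\gamma,\lae)$, with at most countably many exceptions, satisfies one of the conditions in Proposition~\ref{pr:crit}. Then
\begin{equation}\label{principle}
 \lambda_n=\sup_{\cM\in\M_\gamma^+}\;\sup_{\substack{\cL\subset\cM\\ \dim\cL=n-1}}\;
 \inf_{\substack{x\in\cM\setminus\{0\}\\ x\perp\cL}}p(x)
\end{equation}
whenever $\lambda_n<\lae$. If, in addition, the hypotheses of Theorem~\ref{th:ineq}\,{\rm(ii)} or {\rm(iii)} are satisfied, then \eqref{principle} holds for all $n\in\NN$.
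\end{corollary}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Under the hypotheses (a) and (b) from the introduction, Proposition~\ref{pr:crit}\,(iii) applies at every point of $[\gamma,\beta)\setminus\sess(T)$. So Corollary~\ref{co:main} contains \cite[Theorem~5.1]{LS}, without (c) and (d). If (d) holds, then (c) follows from Theorem~\ref{th:secant}\,(i). In \cite[Proposition~4.2]{LS} this was shown for holomorphic families under a stronger form of (A3).
\item Condition \VM{} includes differentiability. Hence it implies \eqref{principle} for all $n$ with $\lambda_n<\beta$, without any of (a)--(d). This covers \cite[Theorem~3.1]{LS} on operators that are not semi-bounded, which needed a separate proof there.
\item The truncation at $\lae$ in \eqref{main} cannot be removed in general; see Remark~\ref{re:ineq}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
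Theorem~\ref{th:ineq}\,(i) gives $\min\{\mu_n,\lae\}\le\lambda_n$. Suppose that $\min\{\mu_n,\lae\}>\las$. Then there are $c\in\ssec(T)$ and $a,b$ with
\[
 \gamma<a<c<b<\min\{\mu_n,\lae\}.
\]
Take $\cM_0$ from Lemma~\ref{le:M0}, and choose $\cM_1\in\M_b^+$ and $\cM_2\in\M_a^+$ with $\cM_0\subset\cM_1\subset\cM_2$. Since $\cM_2$ is $\frt(\gamma)$-non-negative, Lemmas~\ref{le:angular}\,(ii) and~\ref{le:M0} show that
\[
 \codim\bigl(\cD_-(a)\dotplus\cM_1\bigr)=\dim(\cM_2/\cM_1)\le n-1.
\]
Hence $\nu(a,b)<\infty$ by \eqref{index}, and $c\notin\ssec(T)$ by Theorem~\ref{th:secant}\,(ii). This contradiction proves `$\le$' in \eqref{main}.

For `$\ge$' it suffices to show that $\mu_n\ge b$ whenever $\gamma<b<\min\{\lambda_n,\las\}$. We use test spaces of the same form as in \cite{LS}. The space $\cE:=\cE([\gamma,b])$ has dimension at most $n-1$, and $\cM:=\cE\dotplus\cD_+(b)$ belongs to $\M_\gamma^+$ by Lemma~\ref{le:max}. Let $P$ be the orthogonal projection in $\cH$ onto $\cL_{(0,\infty)}(T(b))$, and set $\cL:=(I-P)\cE$. Since $P\cD=\cD_+(b)$, the space $\cM$ is the sum of $\cL$ and $\cD_+(b)$, and these two subspaces are orthogonal in $\cH$. Thus $\cM\cap\cL^\perp=\cD_+(b)$. As $p>b$ on $\cD_+(b)\setminus\{0\}$, we obtain $\mu_n\ge b$.

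By \eqref{main}, statement (i) is equivalent to $\lambda_\infty\le\las$, that is, to (ii). The interval $(\gamma,\lambda_\infty)$ contains no essential spectrum, and $N([\gamma,b])<\infty$ for every $b$ in it. By Theorem~\ref{th:secant}\,(iii), the locally compact set $\ssec(T)\cap(\gamma,\lambda_\infty)$ has no isolated points. By Baire's theorem it is empty or uncountable. So (ii) and (iii) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
By Proposition~\ref{pr:crit}, statement (iii) of Theorem~\ref{th:main} holds, and hence so does (i). This gives $\mu_n=\lambda_n$ if $\lambda_n<\lae$ or $\mu_n\le\lae$. Under the additional hypotheses Theorem~\ref{th:ineq} yields $\mu_n\le\lae<\infty$ for all $n$. In both cases $\mu_n$ is finite and therefore equals the right-hand side of \eqref{principle}.
\end{proof}

\begin{example}
Let $A$ be any self-adjoint operator, for instance a Dirac operator, and let $B\le0$ be bounded. The polynomial $T(\lambda)=A+\lambda B-\lambda^2$ has form domain $\dom|A|^{1/2}$, and its forms are differentiable and strictly decreasing on $\Delta=[0,\infty)$. Hence \eqref{principle}, with $\gamma=0$, holds whenever $\lambda_n<\lae$. In contrast to the corresponding example in \cite[\S5]{LS}, the operator $A$ may be unbounded in both directions and $0$ may lie in its essential spectrum.
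\end{example}

The last example shows that \cite[Theorem~5.1]{LS} becomes false if semi-boundedness is omitted, even for strictly decreasing functions with constant operator domain and compact resolvents.

\begin{example}\label{ex:counter}
Let $S\subset[0,\frac12]$ be any non-empty perfect set. We construct a function $T$ on $\Delta=[0,1)$ that satisfies (A1)--(A3), is continuous in the norm resolvent sense and locally affine outside $S$, and for which, with $\gamma=0$,
\[
 \sigma(T)=\{\tfrac34\},\qquad\sess(T)=\varnothing,\qquad\ssec(T)=S,\qquad\mu_n=\min S\quad(n\in\NN).
\]
We use operators of the type studied in \cite{GKMV}, together with a dyadic version of the classical fact that characteristic functions of intervals are multipliers on Sobolev spaces of order less than $\frac12$.

Consider the orthonormal Haar basis of $L^2(0,1)$. A basis function has \emph{level} $j$ if its support has length $2^{-j}$; the constant function has level $0$. Let $\Lambda$ be the diagonal operator that multiplies the basis functions of level $j$ by $2^{j/4}$. Then $\Lambda\ge1$ and $\Lambda^{-1}$ is compact. For $s\in[0,1]$ let $\chi_s$ be multiplication by the characteristic function of $(0,s)$, and set $J_s:=I-2\chi_s$.

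We claim that $\chi_s$ leaves $\dom\Lambda$ invariant. A basis function is an eigenvector of $\chi_s$ unless $s$ is an interior point of its support. There are at most two such exceptional functions on each level, and their closed span reduces $\chi_s$ and $\Lambda$. For basis functions $h,h'$ of levels $j\le j'$ we have
\[
 |\langle\chi_sh,h'\rangle|\le\|h\|_{L^\infty}\|h'\|_{L^1}=2^{-(j'-j)/2}.
\]
On the exceptional functions the matrix entries of $\Lambda\chi_s\Lambda^{-1}$ are therefore bounded by $2^{-|j-j'|/4}$. The claim follows from the Schur test.

Since $J_s^2=I$, the operator $J_s$ maps $\dom\Lambda$ onto itself. Hence $A_s:=\Lambda J_s\Lambda$ has domain $\dom\Lambda^2$. It is the inverse of the compact self-adjoint contraction $\Lambda^{-1}J_s\Lambda^{-1}$, so it is self-adjoint and $(-1,1)\subset\rho(A_s)$. Moreover, $A_s^{-1}$ is norm continuous in $s$, because $J_s$ is strongly continuous and $\Lambda^{-1}$ is compact. By the Heinz inequality, $\dom A_s=\dom\Lambda^2$ implies $\dom|A_s|^{1/2}=\dom\Lambda$. The form of $A_s$ is $\langle J_s\Lambda x,\Lambda y\rangle$, since both forms are bounded on $\dom\Lambda$ and agree on the dense subspace $\dom\Lambda^2$.

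Let $\varphi$ be the distribution function of a non-atomic probability measure with support $S$, and define
\[
 T(\lambda):=\bigl(A_{\varphi(\lambda)}-\lambda\bigr)\oplus\bigl(\tfrac34-\lambda\bigr)\quad\text{in }L^2(0,1)\oplus\CC,\qquad\lambda\in[0,1).
\]
The functions $\frt(\cdot)[x]$ are continuous, and $\frt(a)[x]-\frt(b)[x]\ge(b-a)\|x\|^2$ for $a<b$. Thus (A1)--(A3) hold. The statements about continuity, $\sigma(T)$ and $\sess(T)$ follow from the properties of $A_s$.

Outside $S$ the function $\varphi$ is locally constant, so $\ssec(T)\subset S$. Every neighbourhood of a point of $S$ contains $a<b$ with $\varphi(a)<\varphi(b)$. Identify $\dom\Lambda$ with $L^2(0,1)$ by means of $\Lambda$. Up to a compact term, the form $\frt(a)+\frt(b)$ is then represented by $(J_{\varphi(a)}+J_{\varphi(b)})\oplus0$. This operator vanishes on $L^2(\varphi(a),\varphi(b))$ and is not Fredholm. Hence $\ssec(T)=S$.

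With $\gamma=0\in\rho(T)$ we now have $\lae=1$, $\lambda_1=\frac34$ and $\las=\min S$. Formula \eqref{main} gives $\mu_n=\min S<\lambda_1$ for every $n$.
\end{example}

\end{document}
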